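# Exact Bounds on the Singlino Funnels with Light Higgsino NLSPs in the Semi-constrained NMSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** A singlino LSP below higgsino NLSPs of 100–200 GeV has been found viable in the semi-constrained NMSSM (scNMSSM), with the $a_1$ and $h_2/Z$ funnels indistinguishable through the NLSPs. We treat this scenario analytically at tree level, keeping all five neutralinos. Our main tool is an exact Higgs-mass sum rule from which $A_\lambda$ and $A_\kappa$ cancel for every $\lambda$ and $\tan\beta$. For an LSP of mass $m\ge40$ GeV we find:

(i) If $m\le150$ GeV and $m+50\ {\rm GeV}\le\mu\le m\tan\beta$, the $a_1$ and $h_1$ funnels force $\sigma^{\rm SD}_n\ge4.4\times10^{-41}\cos^22\beta\ {\rm cm}^2$, for any $\lambda$. The same bound holds for any annihilation mechanism if $\lambda\ge0.3$ and $\mu\le200$ GeV. For $\tan\beta\ge5$, LZ then limits the LSP to about 4% of the dark matter.

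(ii) The $Z$ funnel is closed at every abundance, even if other channels supply half of the annihilation.

(iii) The $Z$ decay of one neutral NLSP vanishes on an explicit surface, while that of the other never vanishes.

(iv) The NLSP masses bound $m_{a_1}$ from above, so they can rule out the $a_1$ funnel.

## 1 Introduction

Light higgsinos are a basic expectation of natural supersymmetry. In the $\mathbb Z_3$-invariant NMSSM [1] they can lie above a singlino-dominated lightest supersymmetric particle (LSP). The scNMSSM unifies the gaugino and sfermion masses at the GUT scale and leaves the Higgs soft terms free.

Wang and Zhu [2] scanned this model with $0.3<\lambda<0.7$ and $100<\mu<200$ GeV, allowing the LSP to be only part of the dark matter. They found that higgsino-dominated next-to-lightest particles (NLSPs) survive the LHC searches, and that the two neutral NLSPs have opposite preferences for $Z$ and $h_1$. They also concluded that NLSP searches cannot separate the $a_1$ funnel from the $h_2/Z$ funnel.

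The singlet funnels are known to be restricted by the approximate relation $m^2\simeq m_{h_1}^2+m_{a_1}^2/3$ [3]. Ellwanger and Hugonie [4] noted that the $a_1$ funnel therefore needs singlino–higgsino mixing, and found $\lambda\gtrsim0.2$ in their scans. Badziak, Olechowski and Szczerbiak [5] included the leading Higgs mixing corrections and studied spin-dependent (SD) constraints. Later scans found singlet funnels with the full abundance only for light LSPs [6, 7], and the issue has reappeared in work on the LZ high-recoil event [8]. These statements rest on expansions or on sampled points. We know of no bound that holds uniformly in $\lambda$, $A_\lambda$ and $A_\kappa$.

For the other funnels, Bao, Bisal and Cao [9] recently showed that LZ [10] closes the $Z$ and Higgs resonances of the MSSM bino, including subdominant relics. Ref. [11] had reported surviving $Z$-resonant points. The argument of Ref. [9] extends to other Majorana particles provided there are no additional annihilation channels or cancellations. Light singlets can supply both.

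In this work we replace the approximate relation by an exact one and combine it with the exact neutralino eigenvectors. This gives a lower bound on the LSP coupling to the $Z$ that holds over the whole continuous parameter region. No scan or simulation is used.

Section 2 derives the sum rule and the mixing bound. Section 3 applies them to direct detection and to the decays and masses of the NLSPs. Section 4 gives our conclusions.

## 2 Exact relations in the NMSSM and scNMSSM

We take $W\supset\lambda\hat S\hat H_u\cdot\hat H_d+\kappa\hat S^3/3$ with real parameters, $\lambda,\kappa,\mu>0$, $\tan\beta>1$ and $v=174$ GeV. With $\mu=\lambda v_s$, define

$$\ell=\lambda v,\quad r=\frac\ell\mu,\quad k=\kappa v_s,\quad m_S=2k,\quad B=A_\lambda+k,\quad s_2=\sin2\beta,\quad c_2=|\cos2\beta| .$$

From the scNMSSM we use only the bounds $\mu\ge100$ GeV, $M_1\ge280$ GeV and $M_2\ge560$ GeV of Ref. [2]. Our results therefore also hold without GUT-scale relations.

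### 2.1 The Higgs sector

Let $M^2$ be the CP-even mass matrix in the basis $(H_d^R,H_u^R,S^R)$, and $P^2$ the CP-odd one in the basis $(A,S^I)$. The elements we need are [1]

$$
\begin{aligned}
M^2_{dd}&=m_Z^2c_\beta^2+\mu B\tan\beta, & P^2_{AA}&=\mu B/(s_\beta c_\beta),\\
M^2_{dS}&=\ell\,[2\mu c_\beta-(B+k)s_\beta], & P^2_{AS}&=\ell\,(B-3k),\\
M^2_{SS}&=r\ell s_\beta c_\beta(B-k)+kA_\kappa+4k^2,\quad & P^2_{SS}&=r\ell s_\beta c_\beta(B+3k)-3kA_\kappa .
\end{aligned}\tag{1}
$$

Choose the vectors $\mathbf a=(rc_\beta,0,1)$ and $\mathbf b=(-rs_\beta c_\beta,1)$. In each quadratic form, $r\ell s_\beta c_\beta B$ appears with coefficient $1-2+1=0$. What remains is

$$
\begin{aligned}
\mathbf a^TM^2\mathbf a&=4k^2+kA_\kappa-3r\ell ks_\beta c_\beta+(4+\zeta)\ell^2c_\beta^2,\\
\mathbf b^TP^2\mathbf b&=-3kA_\kappa+9r\ell ks_\beta c_\beta ,
\end{aligned}
$$

where $\zeta=m_Z^2c_\beta^2/\mu^2\le0.42$. We add one third of the second line to the first and expand in the unit mass eigenvectors $\mathbf e_i$, $\mathbf e'_j$. This gives the **exact sum rule**

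$$\sum_{i=1}^3m_{h_i}^2(\mathbf a\cdot\mathbf e_i)^2+\frac13\sum_{j=1}^2m_{a_j}^2(\mathbf b\cdot\mathbf e'_j)^2=m_S^2+(4+\zeta)\ell^2c_\beta^2 .\tag{2}$$

In a stable vacuum the squared masses are non-negative, and $|\mathbf a|,|\mathbf b|\ge1$. Hence

$$m_*^2\equiv m_{h_1}^2+\tfrac13m_{a_1}^2\ \le\ m_S^2+(4+\zeta)\ell^2c_\beta^2 .\tag{3}$$

The usual sum rule [3] relates diagonal matrix elements and has a remainder that grows with $A_\lambda$. Equation (3) involves the eigenvalues and contains neither trilinear coupling.

Because $\mathbf a$ has no $H_u$ component, Eq. (3) is unaffected by any correction to $M^2_{uu}$, and also by shifts of $A_\lambda$ and $A_\kappa$. This covers the leading top–stop loops. Other loop corrections are not included.

### 2.2 The electroweakino sector

We use the neutralino matrix of Ref. [1], with real eigenvectors $N$ and signed eigenvalues $E$. Write

$$n=N_5,\qquad p=s_\beta N_3+c_\beta N_4,\qquad q=c_\beta N_3-s_\beta N_4 .$$

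The singlino couples only to $p$, and the gauginos only to $q$. The gaugino rows give $N_1=m_Zs_Wq/(M_1-E)$ and $N_2=-m_Zc_Wq/(M_2-E)$. Define

$$
G(E)=\frac{m_Z^2s_W^2}{M_1-E}+\frac{m_Z^2c_W^2}{M_2-E},\qquad \tilde E=E+G,\qquad D=\tilde E-\mu s_2 .
$$

The other three rows then read

$$(E-m_S)n=-\ell p,\qquad (E+\mu s_2)p=-\ell n+\mu c_2q,\qquad Dq=\mu c_2p .$$

Their solution is

$$p=\frac{\ell nD}{\Delta},\qquad q=\frac{\ell n\mu c_2}{\Delta},\qquad m_S-E=\frac{\ell^2D}{\Delta},\qquad \frac1{n^2}=1+\frac{\ell^2W}{\Delta^2},\tag{4}$$

where, with $G'=dG/dE$,

$$\Delta=\mu^2-E^2-G(E+\mu s_2),\qquad W=D^2+\mu^2c_2^2(1+G') .$$

Neither $\Delta$ nor $n$ can vanish, since the whole eigenvector would then vanish.

The $Z$ couplings are proportional to

$$O_{ij}=N_{i4}N_{j4}-N_{i3}N_{j3}=-c_2(p_ip_j-q_iq_j)-s_2(p_iq_j+q_ip_j).$$

Inserting Eq. (4) and using $c_2^2=1-s_2^2$, we obtain

$$O_{ij}=c_2\,\ell^2\,\frac{n_in_j}{\Delta_i\Delta_j}\left(\mu^2-\tilde E_i\tilde E_j\right).\tag{5}$$

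The diagonal element is known for decoupled gauginos [5, 12], and its bino correction was studied in Ref. [13].

**Ordering of the states.** The $4\times4$ block without the singlino has characteristic polynomial $-(M_1-E)(M_2-E)\Delta(E)$. Below $\min(M_1,M_2)$ it has two roots, $e_-\le-\mu$ and $0<e_+\le\mu$, and $\Delta>0$ between them. This follows from the signs of $\Delta$ at $-\mu$, $0$, $\mu$ and the ends of that range.

By interlacing, the three lowest neutralino eigenvalues satisfy $E_-<e_-<E_0<e_+<E_+$. If $E_0\le0$, Eq. (4) gives $D>0$, and so $|E_0|<G(0)<19$ GeV. For an LSP heavier than this we therefore have

$$m\equiv m_{\tilde\chi_1^0}=E_0,\qquad 0<m<\mu,\qquad \Delta(m)>0 .$$

From now on, quantities without an index refer to the LSP. Put $\tilde m=m+G$, $X=\mu^2-\tilde m^2$, $\varepsilon=\ell^2/\Delta$ and $O=O_{11}$. Then

$$\Delta=X+GD,\qquad m_S=m+\varepsilon D,\qquad \frac{c_2}{O}=\frac{\Delta}{\varepsilon X}+\frac WX .\tag{6}$$

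**The mixing bound.** We say that the *funnel condition* holds if $m_*\ge1.15\,m$. Any one of the following implies it:

- $m_{a_1}\ge2m$, which is needed for an on-shell $a_1$ resonance;
- $m_{a_1}\ge1.9\,m$ and $m_{h_1}\ge0.35\,m$, which covers a pole slightly below threshold;
- $m_{h_1}\ge1.15\,m$, which includes the $h_1$ funnel.

We claim that the funnel condition implies

$$\varepsilon\ge\frac{0.15}{F}\,\frac m{\tilde m},\qquad
F=\begin{cases}1,&\mu\le m\tan\beta,\\[2pt] 1+2.1\,\mu^2c_\beta^2/m^2,&\text{otherwise.}\end{cases}\tag{7}$$

By Eqs. (3) and (6),

$$(1.15\,m)^2\le\varphi(\varepsilon)\equiv(m+\varepsilon D)^2+K\varepsilon,\qquad K=(4+\zeta)\Delta c_\beta^2 .$$

For general $\beta$, put $e=\varepsilon\tilde m/m\ge\varepsilon$. Since $0<m_S\le m(1+e)$ and $\Delta\le\mu^2$,

$$1.3225\le(1+e)^2+4.42\,e\,\mu^2c_\beta^2/m^2 .$$

Either $e>0.15$, or $0.3225\le e\,(2.15+4.42\,\mu^2c_\beta^2/m^2)$. Both alternatives give the second line of Eq. (7).

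Now let $\mu\le m\tan\beta$ and $\varepsilon_0=0.15\,m/\tilde m$. Then

$$\varphi(\varepsilon_0)=(1.15\,m)^2-\varepsilon_0\left[\mu s_2\,(2.3\,m-\varepsilon_0\mu s_2)-K\right].$$

We have $\mu s_2\le2m$, so the round bracket is at least $2m$. We also have $\zeta\le m^2/\mu^2$ and $\Delta\le\mu^2-m^2$, so $K\le4\mu^2c_\beta^2\le2m\mu s_2$. Thus $\varphi(\varepsilon_0)\le(1.15\,m)^2$. Since $\varphi$ is convex and $\varphi(0)=m^2$, it stays below $(1.15\,m)^2$ on $[0,\varepsilon_0)$. This proves the first line.

## 3 The light higgsino NLSPs and the funnels

Let $\xi=\Omega h^2/0.12$. We use the following inputs.

- Direct detection constrains $\xi\sigma_n^{\rm SD}$. With squark exchange neglected, $\sigma_n^{\rm SD}\simeq3\times10^{-38}\,O^2\ {\rm cm}^2$ [12].
- For the LZ limit [10] we adopt the rounded values $5\times10^{-43}\ {\rm cm}^2$ at 40–65 GeV and $1.5\times10^{-42}\ {\rm cm}^2$ at 65–200 GeV. We do not recast the experiment. The theoretical bounds below do not depend on these two numbers.

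### 3.1 Constraints from direct detection

Our main result is

$$\boxed{\ \sigma_n^{\rm SD}\ \ge\ 4.4\times10^{-41}\,\frac{\cos^22\beta}{F^2}\ {\rm cm}^2\ }\tag{8}$$

in Case I below, and the same bound with $F=1$ in Cases II and III. It suffices to show $0<c_2/O\le26F$.

First consider $40\le m\le150$ GeV and $\mu\ge m+50$ GeV. The lighter chargino has $m_{\tilde\chi_1^\pm}\le\mu$, so all six benchmark points of Ref. [2] have such masses.

Both $G$ and $G'$ are largest at the smallest gaugino masses. In GeV units,

$$G\le\frac{1921}{280-m}+\frac{6394}{560-m}.$$

Furthermore,

$$
\frac\Delta X\le1+t,\qquad t\equiv\frac{G\tilde m}{X}\le\frac{G(m+G)}{(50-G)(2m+50+G)},\qquad
\frac WX\le\frac{1+G'+\tilde m^2/\mu^2}{1-\tilde m^2/\mu^2},
$$

and $\tilde m/\mu\le(m+G)/(m+50)$. These upper bounds all increase with $m$ and $G$. The bound on $G$ is convex in $m$, so the bound on $G/m$ is largest at an endpoint. Evaluating at the endpoints gives Table 1.

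**Table 1.** Upper bounds for $\mu\ge m+50$ GeV.

| $m$ (GeV) | $G$ (GeV) | $G'$ | $G/m$ | $t$ | $W/X$ |
|---|---|---|---|---|---|
| 40–100 | 24.6 | 0.09 | 0.51 | 0.44 | 5.8 |
| 100–150 | 30.4 | 0.16 | 0.25 | 0.74 | 10.6 |

**Case I: the funnel condition holds, $40\le m\le150$ GeV and $\mu\ge m+50$ GeV, with $\lambda$ arbitrary.** Equations (6) and (7) give

$$\frac{c_2}O\le\frac{F\,(1+t)(1+G/m)}{0.15}+\frac WX .$$

This is at most $20.3F$ in the first row of Table 1 and $25.1F$ in the second.

**Case II: $\lambda\ge0.3$ and $m+50\ {\rm GeV}\le\mu\le200$ GeV, with $m\ge40$ GeV and any Higgs spectrum.** Here

$$\frac{\Delta^2}X\le\frac{(X+G\tilde m)^2}{X}=\mu^2-m^2+G^2+tG\tilde m\le\mu^2 ,$$

because $G^2+tG\tilde m\le0.84\,m^2$ by Table 1. With $\ell\ge52.2$ GeV, we get $c_2/O\le\mu^2/\ell^2+10.6\le25.3$.

**Case III: $\lambda\ge0.3$, $\mu\le200$ GeV and $\mu<m+50$ GeV, with $n^2>1/2$ and any Higgs spectrum.** Now $G\le42\ {\rm GeV}<\ell$ and $\Delta\le\mu^2-m^2<17500\ {\rm GeV}^2$. Singlino dominance means $\ell^2W<\Delta^2$.

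If $X\le0$, then $D>0$ and $\Delta\le GD<\ell\sqrt W$, a contradiction. So $X>0$, and Eq. (6) gives $c_2/O<2\Delta^2/(\ell^2X)$.

For $D\le0$ we have $\Delta^2/X\le\Delta<6.5\,\ell^2$.

For $D>0$ we have $D<\mu(1-s_2)\le\mu c_2$. Hence $W\ge2D^2$ and $\Delta>\sqrt2\,\ell D$. The function $\Delta^2/X=\Delta^2/(\Delta-GD)$ is convex in $\Delta$, so it is bounded by its values at the ends of the allowed interval. Using $D<200$ GeV, these are

$$\frac{2\ell^2D}{\sqrt2\,\ell-G}\le12.6\,\ell^2,\qquad \frac{17500^2}{17500-8400}\ {\rm GeV}^2\le12.4\,\ell^2 .$$

Thus $c_2/O<25.2$, which completes the proof of Eq. (8).

**Decoupled gauginos.** For $G=0$ no restriction on the masses is needed, since $O=c_2\varepsilon n^2$. The funnel condition and $n^2>1/2$ then give

$$O\ge0.075\,c_2/F\qquad\text{for all } m,\ \lambda \text{ and } \mu\ge100\ {\rm GeV}.\tag{9}$$

For $\tan\beta\ge5$, so that $c_2^2\ge0.85$, these bounds have the following consequences.

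- Cases II and III cover the entire singlino-dominated region of Ref. [2] with $m\ge40$ GeV. There LZ requires $\xi\lesssim0.04$, whatever the annihilation mechanism.
- Lowering $\lambda$ does not rescue the $a_1$ or $h_1$ funnel. For $\mu\le200$ GeV we have $F=1$, so Case I again gives $\xi\lesssim0.04$.
- A singlet funnel can account for all the dark matter only with heavy higgsinos. In Case I, $\xi=1$ needs $F\gtrsim5$, and so $\mu\gtrsim1.3\,m\tan\beta$. For decoupled gauginos and $40\le m\le200$ GeV, Eq. (9) strengthens this to $\mu\gtrsim2m\tan\beta$.

### 3.2 The $Z$ and $h_2$ funnels at any abundance

A smaller $\xi$ needs a larger coupling, so rescaling need not hide a relic [14, 9]. We now make this quantitative in the presence of arbitrary extra channels. We assume standard freeze-out in kinetic equilibrium, $40\le m\le65$ GeV and $\xi\le1.1$.

With $x=m/T$, the Boltzmann equation [15] implies

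$$\frac{d}{dx}\frac1Y\le\sqrt{\frac\pi{45}}\,g_*^{1/2}M_{\rm Pl}\,\frac{m\langle\sigma v\rangle}{x^2}.$$

For $T\le3$ GeV we take $g_*^{1/2}\le9.5$ and $h_{\rm eff}\le90$. Then $Y(22)\ge Y_{\rm eq}(22)\ge9.2\times10^{-11}$. Integrating from $x=22$ and using $\xi=2.29\times10^9\,(m/{\rm GeV})\,Y_\infty$, we find

$$\frac1\xi\le\frac{4.8\ {\rm GeV}}m+1.35\times10^{10}\ {\rm GeV}^2\,J,\qquad J=\int_{22}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx .\tag{10}$$

Let a P-wave resonance $R$ supply the part $J_R=fJ$. Its Breit–Wigner cross section obeys

$$\sigma\beta_\chi^2\le\frac\pi2y^2\beta_\chi^3\,\rho(\hat s),\qquad \rho=\frac{m_R\Gamma_R/\pi}{(\hat s-m_R^2)^2+m_R^2\Gamma_R^2},$$

where $\beta_\chi^2=1-4m^2/\hat s$. For a scalar, $y$ is defined by $\mathcal L=-\frac12y\,h\bar\chi\chi$. For the spin-1 part of $Z$ exchange, $y=m_ZO/v$.

Put $w=\sqrt{\hat s}/2m$ and $\delta=2(w-1)$. The thermal average [15] satisfies

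$$\langle\sigma v\rangle_R\le\frac{\pi y^2x}{2m^2}\int\rho\,\beta_\chi^3w^3\,\frac{K_1(2xw)}{K_2(x)^2}\,d\hat s .$$

The two-term asymptotic series bound $K_1$ from above and $K_2$ from below, giving $K_1(2xw)/K_2(x)^2\le\sqrt{x/\pi w}\;e^{-x\delta}$. Also $\beta_\chi^2\le\delta/w$. Integrating over $x$,

$$J_R\le\frac{\pi y^2}{2m^2}\int\rho\,Q\,d\hat s,\qquad Q=w\,\delta\;{\rm erfc}\sqrt{22\,\delta}.\tag{11}$$

Since $u^2{\rm erfc}\,u<0.166$ and $u^4{\rm erfc}\,u<0.19$, we have $Q\le7.75\times10^{-3}$. Direct integration gives

$$\int Q\,d\hat s=4m^2\left[\frac3{8\cdot22^2}+\frac5{8\cdot22^3}+\frac{105}{256\cdot22^4}\right]\le3.36\times10^{-3}\,m^2 .$$

Under these two conditions, $\int\rho\,Q\,d\hat s$ is largest when $Q$ takes its maximal value on an interval centred on the pole. Therefore

$$J_Z\le7.75\times10^{-3}\,\frac{y^2}{m^2}\arctan\frac{0.217\,m^2}{m_Z\Gamma_Z}\le1.32\times10^{-6}\,O^2\ {\rm GeV}^{-2},$$

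where the last step evaluates a decreasing function of $m$ at 40 GeV. Equation (10) now yields

$$\xi\sigma_n^{\rm SD}\ge1.4\times10^{-42}\,f\ {\rm cm}^2 .\tag{12}$$

LZ thus requires $f\lesssim0.36$. The $Z$ cannot be the dominant annihilation channel for any $\lambda$, $\mu$, $\tan\beta$ or $\xi$. This supports Ref. [9] and removes its proviso on additional channels. The cut on $f$ scales with the hadronic and nuclear uncertainties.

For the $h_2$ funnel with $m\ge55$ GeV, Eq. (11) and $\int\rho\,d\hat s\le1$ give

$$\xi\sigma_n^{\rm SD}\ge1.6\times10^{-46}\,f\left(\frac{mO}{y\ {\rm GeV}}\right)^2{\rm cm}^2 .$$

If $h_2$ is purely SM-like and the gauginos decouple, Eq. (4) gives $|y|/O=\sqrt2\,|m-\mu s_2|/(vc_2)$. For $\mu\le m\tan\beta$ the floor is then at least $2.4\times10^{-42}fc_2^2\ {\rm cm}^2$, well above the LZ limit when $f$ and $c_2$ are near one. Light gauginos and a singlet admixture can increase $y$, so we do not close this funnel in general.

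### 3.3 Decays of the neutral NLSPs

Let $\chi_\pm^0$ denote the neutralinos with eigenvalues $E_\pm$. The width into $\tilde\chi_1^0Z^{(*)}$ is proportional to $O_{1\pm}^2$, so Eq. (5) fixes its zeros.

- For $\chi_-^0$ we have $\tilde E_-\le-\mu+G(0)<0$. Hence $\mu^2-\tilde E_-\tilde m>\mu^2$, and the $Z$ coupling never vanishes.
- For $\chi_+^0$ the coupling vanishes exactly when

$$\big(E_++G(E_+)\big)\big(m+G(m)\big)=\mu^2 .\tag{13}$$

On this surface $\chi^0_+$ has to decay through other channels, such as $h_1$, while $\chi_-^0$ keeps its $Z$ mode. This is the exact form of the cancellation noticed in Ref. [2].

For a singlino-dominated LSP the zero requires gaugino mixing, which the analytic discussion in Ref. [2] omitted. To see this, set $G=0$ and $E_+m=\mu^2$. Subtracting the relations for $m_S$ in Eq. (4) gives

$$(E_+-m)^2=\ell^2\left[2-s_2(E_++m)/\mu\right],$$

and therefore

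$$\frac{\ell^2W}{\Delta^2}=\frac{m+E_+-2\mu s_2}{2m-\mu s_2-m^2s_2/\mu}.$$

The denominator is positive, and the numerator exceeds it by $(E_+-m)(1-ms_2/\mu)>0$. So $n^2<1/2$.

As an illustration, benchmark P3 of Ref. [2] has $m=103$ GeV and $m_{\tilde\chi_3^0}=214$ GeV, with only a 1% branching ratio of $\tilde\chi_3^0$ into $Z$. Its gaugino masses are not listed. Taking $M_1=300$ GeV, $M_2=600$ GeV and $E_+=214$ GeV, Eq. (13) holds at $\mu=178$ GeV, close to the listed chargino mass of 175 GeV.

### 3.4 Possibility of testing the funnels with NLSP masses

Assume $m_{\tilde\chi_3^0}<\min(M_1,M_2)$. Let $\mathcal M_3$ be the singlino–higgsino block, whose trace is $m_S$, and let $\Pi$ be the projector on the $q$ direction.

Eliminating the positive gaugino block preserves the number of eigenvalues below $E$. Hence each of $E_-,m,E_+$ is the correspondingly ordered eigenvalue of $\mathcal M_3-G\Pi$, with $G$ evaluated at that eigenvalue. The function $G$ is increasing, and the eigenvalues do not increase with $G$. Taking traces,

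$$G(E_-)\le m_S-(m+E_++E_-)\le G(E_+).$$

With $\delta m=m_{\tilde\chi_3^0}-m_{\tilde\chi_2^0}=|E_++E_-|$, Eq. (3) becomes

$$m_{a_1}^2\le3\left[\big(m+\delta m+G(m_{\tilde\chi_3^0})\big)^2-m_{h_1}^2+(4+\zeta)\ell^2c_\beta^2\right].\tag{14}$$

The masses $m$, $\delta m$ and $m_{h_1}$ all enter the NLSP cascades, and a lower limit on the gaugino masses bounds $G$. If the right-hand side is below $4m^2$, on-shell $a_1$ annihilation is impossible.

For $\tan\beta\ge10$ and $\lambda\le0.7$, the last term in the bracket is below $590\ {\rm GeV}^2$. We then obtain the following.

- If $m_{h_1}\ge25$ GeV, the condition $m_{a_1}\ge2m$ requires
$$\delta m\ge0.154\,m-G(m_{\tilde\chi_3^0}).\tag{15}$$
- For $m=120$ GeV, $m_{h_1}=65$ GeV, $m_{\tilde\chi_3^0}\le220$ GeV, $M_1\ge600$ GeV and $M_2\ge1.2$ TeV, Eq. (14) requires $\delta m>19$ GeV.
- For decoupled gauginos, $\delta m=\varepsilon|m-\mu s_2|$. If a singlino-dominated LSP with $40\ {\rm GeV}\le m<\mu\le200$ GeV is all the dark matter, LZ gives $\varepsilon\le2O/c_2\lesssim0.015$. Then $\delta m\lesssim0.015\,m$, a factor of ten below Eq. (15).

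Ref. [2] found that the multilepton significance does not separate the funnels. The NLSP spectrum does provide a test, and Eqs. (14) and (15) hold for any relic abundance.

## 4 Conclusions

We have studied a singlino LSP below light higgsinos through the exact sum rule (2) and the full neutralino eigenvectors. At tree level our conclusions are as follows.

- The $a_1$ and $h_1$ funnels require a minimum singlino–higgsino mixing, Eq. (7), for any $\lambda$, $A_\lambda$ and $A_\kappa$. For $\tan\beta\ge5$ and the masses of Case I, they can provide all the dark matter only if $\mu\gtrsim1.3\,m\tan\beta$.
- Throughout the singlino-dominated region of Ref. [2] with $m\ge40$ GeV and $\tan\beta\ge5$, the LSP is at most about 4% of the dark matter. The $Z$ funnel is closed at every abundance.
- The $Z$ decay of one neutral NLSP vanishes on the surface (13), which a singlino-dominated LSP reaches only through gaugino mixing. The other neutral NLSP has no such zero.
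- The NLSP masses bound $m_{a_1}$ through Eq. (14), and a small splitting can exclude the $a_1$ funnel.

We have not excluded the $a_1$ funnel at very small abundance, the $h_2$ funnel in general, or the SD blind spot at $\tan\beta\to1$. We have also not updated the LHC recast of Ref. [2]. For the remaining $a_1$ region, the NLSP searches proposed there, together with Eq. (14), give a test that does not depend on the abundance.
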